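\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{Thm}{Theorem}
\newtheorem*{Cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\title[Cohen--Macaulay cohomology rings]{On Cohen--Macaulay cohomology rings of $p$-groups for $p\ge5$ and applications to associated primes}
\author{Claude}
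\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $p\ge 5$. We prove that a nonabelian finite group of exponent $p$ never has Cohen--Macaulay mod $p$ cohomology, whatever its rank and nilpotency class. The same holds for a nonabelian $p$-group whose cohomology is detected on abelian subgroups. For an arbitrary $p$-group with Cohen--Macaulay cohomology, we show that either all elements of order $p$ are central or some centralizer is of one of two exceptional types, which we are not able to exclude. As an application, we give a group theoretic description of the associated primes of codimension one for groups of exponent $p$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

For a finite $p$-group $G$, Quillen \cite{Q} identified the Krull dimension of $H_G^*=H^*(BG;\FF_p)$ with the $p$-rank $r(G)$, and Duflot \cite{D} bounded the depth below by the rank $c(G)$ of the center. No group theoretic formula for the depth is known. The first case of this problem is to decide when depth and dimension agree, that is, when $H_G^*$ is Cohen--Macaulay.

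The two theorems show that $H_G^*$ is Cohen--Macaulay when $G$ is \emph{$p$-central}, meaning that every element of order $p$ is central. At small primes there are further examples, such as the dihedral $2$-groups, the extraspecial $2$-groups, and the nonabelian group of order $27$ and exponent $3$ \cite{MT}. Minh \cite{M} proved that this last group is the only extraspecial example at an odd prime. This suggests a question: for $p\ge5$, are the $p$-central groups the only $p$-groups with Cohen--Macaulay cohomology?

We show that the answer is yes for several classes of groups of unbounded rank and nilpotency class. We do not answer the question for all $p$-groups. Theorem \ref{exceptional} says exactly which case remains.

\subsection{Results}
Throughout, $p\ge5$. Write $B(m,k)$ for the free $m$-generator group of exponent $p$ and nilpotency class $k$. The groups $B(2,2)$, $B(2,3)$ and $B(3,2)$ have orders $p^3$, $p^5$ and $p^6$.

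\begin{Thm}[\ref{main}]
Let $G$ be a finite $p$-group satisfying at least one of the following:
\begin{enumerate}
\item $G^p\cap[G,G]=1$, as is the case when $G$ has exponent $p$.
\item $H_G^*$ is detected on abelian subgroups.
\item $G$ contains neither $B(3,2)$ nor $B(2,3)$.
\end{enumerate}
Then $H_G^*$ is Cohen--Macaulay if and only if $G$ is $p$-central.
\end{Thm}

\begin{Cor}[\ref{abelian}]
If $G$ has exponent $p$, or if $H_G^*$ is detected on abelian subgroups, then $H_G^*$ is Cohen--Macaulay if and only if $G$ is abelian.
\end{Cor}

The group of order $27$ above shows that both parts of the corollary fail for $p=3$. The closest earlier results we know of concern particular families: the extraspecial groups \cite{Le,M}, and the groups of maximal class studied by Garaialde Oca\~na, Gonz\'alez-S\'anchez and Guerrero S\'anchez \cite{GGG}.

The proof reduces to groups $H$ with $r(H)=c(H)+1$, and for these we compute the depth. Let $\Omega H$ be the subgroup generated by the elements of order $p$.

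\begin{Thm}[\ref{corankone}]
Suppose that $r(H)=c(H)+1$. Then $\depth H_H^*=c(H)$ provided that either $|\Omega H|\le p^{c(H)+2}$, or every homomorphism $H\to\ZZ/p$ vanishing on $\Omega H\cdot C_H(\Omega H)$ lifts to $\ZZ/p^2$.
\end{Thm}

Cameron \cite{Cam} points out that we lack a group theoretic description of the $p$-tori that give associated primes. He notes a necessary condition: such a $p$-torus is the largest central $p$-torus of its centralizer. For the groups in (1), this condition is also sufficient in codimension one.

\begin{Cor}[\ref{primes}]
Suppose that $G^p\cap[G,G]=1$, and let $E<G$ be a $p$-torus with $r(C_GE)\le\rank E+1$. Then $E$ represents an associated prime of $H_G^*$ if and only if $E$ is the largest central $p$-torus of $C_GE$.
\end{Cor}

\subsection{Outline}
In section \ref{reduction} we pass to centralizers and determine the structure of $\Omega H$ when $r(H)=c(H)+1$. It has exponent $p$ and class at most three. In section \ref{classes} we construct a class in the cohomology of such a group that vanishes on all of its $p$-tori. In section \ref{depthsection} we use these classes to compute the depth of $H_H^*$. The main step is to show that a transfer from $\Omega H$ to $H$ is nonzero, which we do by evaluating it on a closed manifold. Section \ref{applications} contains the applications.

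\subsection{Notation and conventions}
Cohomology has coefficients in $\FF_p$, and $\beta$ is the Bockstein. The letters $G$ and $H$ denote finite $p$-groups. A $p$-torus is an elementary abelian $p$-group, and $E^*=\Hom(E,\FF_p)$. The \emph{corank} of $H$ is $r(H)-c(H)$, so corank zero means $p$-central. When $H$ is understood, we put
\[
\Omega=\Omega H,\qquad C=\Omega Z(H),\qquad c=\rank C,\qquad Q=H/C.
\]

Following Kuhn \cite{K}, a class in $H_H^*$ is \emph{centrally essential} if it restricts to zero on $C_Hv$ for every noncentral element $v$ of order $p$. A $p$-torus $E<G$ \emph{represents} the prime $\ker(H_G^*\to H_E^*/\sqrt0)$.

\section{Reduction to groups of corank one}\label{reduction}

\subsection{Passing to centralizers}
Carlson \cite{Car} proved that if $H_H^*$ has depth $d$, then it is detected on the centralizers of the $p$-tori of rank $d$. A $p$-torus of rank greater than $c$ contains a noncentral element. Together with Duflot's bound, this gives the following criterion.

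\begin{lemma}\label{criterion}
If $H_H^*$ contains a nonzero centrally essential class, then $\depth H_H^*=c(H)$.
\end{lemma}

The next statement is a special case of a theorem of Notbohm \cite{N}. We include a proof using the equivariant cohomology of \cite{Q,Cam}.

\begin{prop}\label{inherit}
If $H_G^*$ is Cohen--Macaulay and $E<G$ is a $p$-torus, then $H^*_{C_GE}$ is Cohen--Macaulay.
\end{prop}
\begin{proof}
Embed $G$ in a unitary group $U$ so that $E$ lies in the diagonal maximal $p$-torus $S$. Let $M=G\backslash U$, and let $P_S\subset H_S^*$ be the polynomial ring on $\beta S^*$. By \cite[6.5]{Q}, $H_S^*M$ is a finite free $H_G^*$-module. It is therefore a Cohen--Macaulay $P_S$-module of dimension $r=r(G)$. The manifold $Y=C_GE\backslash C_UE$ is an $S$-invariant component of $M^E$, and in the same way $\depth H_S^*Y=\depth H^*_{C_GE}$.

Let $\p=\ker(P_S\to P_E)$. By the localization theorem, $(H_S^*Y)_\p$ is a direct summand of $(H_S^*M)_\p$, so its depth is at least $r-\rank E$. Write $S=E\times S'$. Then $H_S^*Y=H_E^*\otimes H_{S'}^*Y$, and $\p$ is generated by the positive degree elements of $P_{S'}$. Hence $\depth (H_S^*Y)_\p=\depth H^*_{S'}Y$, and
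\[
\depth H^*_{C_GE}=\rank E+\depth H^*_{S'}Y\ge r\ge r(C_GE).\qedhere
\]
\end{proof}

We will twice use a theorem of Alperin \cite{Al}: for $p$ odd, a maximal normal $p$-torus $A$ of $H$ contains every element of order $p$ in $C_HA$. In particular, $A$ is a maximal $p$-torus, and $A\ne C$ unless $H$ is $p$-central.

\begin{prop}\label{reduce}
Suppose that $H_G^*$ is Cohen--Macaulay and $G$ is not $p$-central. Then there is a $p$-torus $E$ such that $H=C_GE$ has corank one and $H_H^*$ is Cohen--Macaulay.
\end{prop}
\begin{proof}
Choose $E$ maximal subject to $H=C_GE$ not being $p$-central. By \ref{inherit}, $H_H^*$ is Cohen--Macaulay. If $v\in H$ is noncentral of order $p$, then $C_Hv=C_G\langle E,v\rangle$ is $p$-central, so $v$ lies in exactly one maximal $p$-torus of $H$. Thus distinct maximal $p$-tori of $H$ intersect in $C$.

Suppose that the maximal $p$-tori of $H$ are all conjugate. One of them, $A$, is normal, so it is the only one. Each $C_Hv$ as above is then $p$-central and contains $A$, so it equals the proper subgroup $C_HA$. A nonzero homomorphism $H/C_HA\to\FF_p$ is centrally essential. By \ref{criterion}, this contradicts the Cohen--Macaulay property.

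So there are at least two conjugacy classes of maximal $p$-tori. By Quillen's stratification \cite{Q}, they correspond to the irreducible components of the variety of $H_H^*$, and any two components meet in the variety of $C$, which has dimension $c$. The even degree part of $H_H^*$ is a Cohen--Macaulay ring, being a direct summand of a Cohen--Macaulay module. Its spectrum is therefore connected in codimension one \cite{Ha}. Hence $c=r(H)-1$.
\end{proof}

\subsection{The structure of groups of corank one}
Let $H$ have corank one. If $v$ is noncentral of order $p$, then
\begin{equation}\label{centralizer}
\Omega C_Hv=\langle v\rangle C .
\end{equation}
Fix a maximal normal $p$-torus $A$. By Alperin's theorem $A=\langle a\rangle\times C$ with $a\neq1$, and $A/C$ is central in $Q$. The homomorphism $H\to C$, $h\mapsto[a,h]$, has kernel $C_HA$, so $[H,H]\le C_HA$.

\begin{lemma}\label{exponent}
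The group $\Omega$ has exponent $p$, and $[\Omega,H]\le A$.
\end{lemma}
\begin{proof}
Let $A\le K\le H$. If $N$ is a normal subgroup of $K$ of exponent $p$, then $[N,K]\le N\cap C_HA\le A$. So it suffices to show that $\Omega K$ has exponent $p$, which we do by induction on $|K|$.

Let $g_1,g_2\in K$ have order $p$. To prove that $(g_1g_2)^p=1$, we may assume that $K=\langle A,g_1,g_2\rangle$. We claim that $K/A$ is abelian. This is clear if it is cyclic. Otherwise $\langle A,g_1\rangle$ lies in a maximal subgroup $K_1$ of $K$. By induction $\Omega K_1$ has exponent $p$, and it is normal in $K$, so $[g_1,g_2]\in A$. This proves the claim.

Consequently $K$ has class at most $3<p$. It is therefore regular, and its elements of order dividing $p$ form a subgroup \cite[III.10]{Hu}.
\end{proof}

\begin{prop}\label{types}
A group $H$ of corank one is of one of the following types.
\begin{enumerate}
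\item[(I)] $|\Omega:C|\le p^2$.
\item[(II)] $\Omega/C$ is a central $p$-torus in $Q$ of rank at least $3$. In this case $\Omega$ contains $B(3,2)$.
\item[(III)] $\Omega$ is the direct product of $B(2,3)$ and a $p$-torus, and $\Omega/C\cong B(2,2)$ has center $A/C$.
\end{enumerate}
\end{prop}
\begin{proof}
We use additive notation for abelian sections of $\Omega$. By \eqref{centralizer}, the map $w\mapsto[a,w]$ embeds $W=\Omega/A$ in $C$.

Suppose that $V=\Omega/C$ is abelian of rank at least $3$. An element of $H$ acts on $V$ by $v\mapsto v+\lambda(v)a$ for some $\lambda\in W^*$, and it preserves the commutator pairing $V\times V\to C$. Hence $[a,\lambda(v)w-\lambda(w)v]=0$, and so $\lambda(v)w=\lambda(w)v$ for all $v,w\in W$. Since $\dim W\ge2$, we get $\lambda=0$. Thus $V$ is central in $Q$.

If $V'\subset V$ has dimension three, every element of $\Lambda^2V'$ is decomposable. By \eqref{centralizer}, the commutator map $\Lambda^2V'\to C$ is then injective. So lifts of a basis of $V'$ generate a copy of $B(3,2)$.

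Suppose instead that $\Omega/C$ is nonabelian. Commutators define a nonzero alternating form $b:W\times W\to A/C\cong\FF_p$. The Hall--Witt identity and the injectivity of $[a,-]$ give
\[
b(w_1,w_2)w_3+b(w_2,w_3)w_1+b(w_3,w_1)w_2=0
\]
for all $w_i\in W$. Hence $\dim W=2$. Lifts $g_1,g_2$ of a basis generate a group of exponent $p$ and class $3$ in which $[a,g_1]$ and $[a,g_2]$ are independent. This group has order $p^5$, so it is $B(2,3)$. Together with $C$ it generates $\Omega$, which gives (III).
\end{proof}

\section{Classes that vanish on all $p$-tori}\label{classes}

We construct classes in the cohomology of algebraic groups and restrict them to finite groups. The advantage is that weights are then integers, rather than residues modulo $p-1$. This use of weights goes back to Cline, Parshall, Scott and van der Kallen \cite{CPSK}.

\subsection{Weights}
Let $N$ be a finite group of exponent $p$ and class at most $3$. By the Lazard correspondence, $N$ is obtained from a Lie algebra over $\FF_p$ by the Baker--Campbell--Hausdorff formula. The same formula defines an algebraic group over $\FF_p$ whose group of rational points is $N$. We write $H^*_\alg(N)$ for its cohomology. The restriction $H^*_\alg(N)\to H_N^*$ is compatible with subgroups and with Lyndon--Hochschild--Serre spectral sequences \cite[I.6]{J}.

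A grading of the Lie algebra by positive weights induces a grading of $H^*_\alg(N)$ by weights. For the additive group in weight $w$, the cohomology is free graded commutative on the following generators \cite[I.4]{J}:
\begin{itemize}
\item one \emph{untwisted} generator, of degree $1$ and weight $w$;
\item for each $j\ge1$, two \emph{twisted} generators of weight $p^jw$, in degrees $1$ and $2$.
\end{itemize}
Take one copy of $H^*(\Ga)$ for each element of a homogeneous basis of the Lie algebra. Iterating the spectral sequence shows that $H^*_\alg(N)$ is a subquotient of their tensor product, as a vector space graded by degree and weight. The same holds for the $E_2$ page associated to any homogeneous ideal, and the differentials preserve weight. These statements apply equally to a grading by pairs of integers.

\subsection{Fundamental classes}
Let $1\to C\to N\to P\to1$ be a central extension with $N$ of exponent $p$, of one of the following two kinds.
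\begin{enumerate}
\item[(a)] $P$ is a $p$-torus of rank $d\ge2$. Put $\Gamma=\ZZ^d$.
\item[(b)] $N$ is the product of $B(2,3)$ and a $p$-torus, $C$ is its center, and $P=B(2,2)$. Put $d=3$, and let $\Gamma$ be the integral Heisenberg group.
\end{enumerate}
In each case, reduction modulo $p$ is a surjection $\Gamma\to P$, and $B\Gamma=\RR^d/\Gamma$ is a closed oriented $d$-manifold. Let $u_1,\dots,u_c$ be a basis of $C^*$.

\begin{prop}\label{fundamental}
There is a class $\omega_N\in H_N^{d+c}$ with the following properties.
\begin{enumerate}
\item It restricts to zero on $\langle v\rangle C$ for every $v\in N\setminus C$.
\item It lies in filtration $d$ in the spectral sequence of the extension, and is represented by $\eta\otimes u_1\cdots u_c$, where $\eta\in H^d_P$ pulls back to a generator of $H^d_\Gamma$.
\end{enumerate}
\end{prop}
\begin{proof}
In case (a), give $P$ weight $1$ and $C$ weight $2$. Let $x_1,\dots,x_d$ be a basis of $P^*$. On $E_2=H^*_\alg(P)\otimes H^*_\alg(C)$, consider
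\[
\mu=\text{weight}-2\cdot\text{degree}.
\]
We have $\mu(x_i)=-1$ and $\mu(u_i)=0$, and every twisted generator has $\mu\ge p-4>0$. So the least value of $\mu$ is $-d$, and it is attained by $x_1\cdots x_d\otimes u_1\cdots u_c$. Differentials lower $\mu$ by $2$, so this element is a permanent cycle. Let $\omega_N$ be a homogeneous class representing it. We use the same name for its image in $H_N^*$.

Property (2) is clear. On $H^*_\alg(\langle v\rangle C)$ we have $\mu\ge-1>-d$, which gives (1).

Apply this to $B(2,2)$ and its center. Comparison with the spectral sequence of $\ZZ\to\Gamma\to\ZZ^2$ shows that $\omega_{B(2,2)}$ pulls back to a generator of the third cohomology of the integral Heisenberg group. In particular it is nonzero in $H^3_{B(2,2)}$. It has weight $4$.

In case (b) it suffices to treat $N=B(2,3)$, since we can then multiply by the top exterior class of the other factor. The Lie algebra has a basis of weights $1,1,2,3,3$. The element $\omega_P\otimes u_1u_2$ of $E_2$ has degree $5$ and weight $10$.

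Twisted generators have degree at most $2$ and weight at least $5$. A monomial of degree $6$ contains at least one of them. If it contains exactly one, its weight is at least $5+1+1+2+3$. If it contains two, it contains a further generator as well, so its weight again exceeds $10$. Thus $\omega_P\otimes u_1u_2$ is a permanent cycle, and we let $\omega_N$ be a representative of weight $10$. This gives (2).

Every subgroup $\langle v\rangle C$ is conjugate to one for which $v$ is homogeneous of weight $1$ or $2$. For such a subgroup, a monomial of degree $5$ contains a twisted generator. If it contains exactly one, its weight is at least $5+1+3+3$. If it contains two, its weight exceeds $10$ as before. This gives (1).
\end{proof}

We need one further class. Let $\Phi$ be the group of order $p^4$ and exponent $p$ whose Lie algebra has basis $e_0,e_1,e_2,f$, with nonzero brackets $[f,e_0]=e_1$ and $[f,e_1]=e_2$. It contains the $p$-torus $\Phi_0=\langle e_0,e_1,e_2\rangle$ and the normal subgroup $\Phi_1=\langle f,e_1,e_2\rangle\cong B(2,2)$.

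\begin{lemma}\label{filiform}
There is a class $\alpha\in H^3_\Phi$ that restricts to $\omega_{\Phi_1}$ on $\Phi_1$ and to zero on $\Phi_0$.
\end{lemma}
\begin{proof}
Give $f$ weight $(0,1)$ and $e_i$ weight $(1,i)$. Then $\omega_{\Phi_1}$ has weight $(2,4)$. The weight of every twisted generator has a coordinate that is at least $5$. So the only monomial of weight $(2,4)$ is the product of the untwisted generators dual to $f$, $e_1$ and $e_2$.

Hence $\omega_{\Phi_1}$ is invariant under $\Phi/\Phi_1$ and supports no differential in the spectral sequence of $\Phi_1\to\Phi\to\Phi/\Phi_1$. It therefore extends to a class $\alpha$ of weight $(2,4)$. Finally, $H^*_\alg(\Phi_0)$ is zero in that weight.
\end{proof}

\section{Depth in corank one}\label{depthsection}

In this section $H$ has corank one, and $A=\langle a\rangle\times C$ is as in section \ref{reduction}.

\subsection{Groups of type I}

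\begin{prop}\label{small}
If $|\Omega:C|\le p^2$, then $H$ has a nonzero centrally essential class of degree at most $3$.
\end{prop}
\begin{proof}
If $\Omega=A$, take a nonzero homomorphism $H/C_HA\to\FF_p$. Otherwise $\Omega=NC$, where $N=\langle a,b\rangle\cong B(2,2)$. Choose $\chi\in C^*$ with $\chi[a,b]\ne0$.

Suppose first that $\Omega/C$ is central in $Q$. For $v\in\Omega/C$ there is a homomorphism $\ell_v(h)=\chi[h,v]$. It depends linearly on $v$ and vanishes on $C_Hv$. So $(\ell_a,\ell_b):H\to\FF_p^2$ is onto when restricted to $N$, and it maps $C_Hv$ into a line for each $v\in\Omega\setminus C$. The class $\ell_a\ell_b$ is therefore centrally essential, and we are done unless it is zero.

If it is zero, then $(\ell_a,\ell_b)$ lifts to a homomorphism $\rho:H\to B(2,2)$. This restricts to an isomorphism on $N$ and maps each such $C_Hv$ into a maximal subgroup. So $\rho^*\omega_{B(2,2)}$ is nonzero and centrally essential.

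Now suppose that $\Omega/C$ is not central in $Q$. Conjugation on $\Omega/\ker\chi\cong N$ defines a homomorphism $\pi:H\to D$. Here $D$ is the group of automorphisms of $N$ that act trivially on the factors of the series
\[
N>\langle a\rangle Z(N)>Z(N)>1.
\]
In the Lie algebra of $N$ these are the unitriangular $3\times3$ matrices, so $D\cong B(2,2)$. The stabilizer $D_0$ of $a$ and the group $D_1$ of inner automorphisms are distinct maximal subgroups of $D$. Identify $D$ with $\Phi/\langle e_2\rangle$ so that $D_i$ is the image of $\Phi_i$.

If $v\in A\setminus C$, then $\pi(C_Hv)\le D_0$. If $v\in\Omega\setminus A$, its image in $N$ has a $D$-orbit of size $p^2$. Its stabilizer thus has order $p$ and is generated by conjugation by $v$. In this case $\pi(C_Hv)$ is a subgroup of order $p$ in $D_1$.

Since $\Phi_0$ is a $p$-torus and $\Phi$ has exponent $p$, the extension $\Phi\to D$ splits over all of these subgroups. So its class pulls back to a centrally essential class in $H_H^2$, and we are done unless this is zero.

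If it is zero, then $\pi$ lifts to $\rho:H\to\Phi$. As $\pi(N)=D_1$, the map $\rho$ takes $N$ isomorphically to $\Phi_1$. It takes each $C_Hv$ into $\Phi_0$ or into a maximal subgroup of $\Phi_1$. By \ref{filiform} and \ref{fundamental}, the class $\rho^*\alpha$ is nonzero and centrally essential.
\end{proof}

\subsection{A nonzero transfer}
From now on $H$ has type II or III. Put $P=\Omega/C$ and $K=C_H\Omega$. Proposition \ref{fundamental} applies to $C\to\Omega\to P$, and we use its notation.

\begin{lemma}\label{split}
There is a decomposition $Q=P\times Q_0$ with $K/C\le Q_0$.
\end{lemma}
\begin{proof}
In type II, the maps $h\mapsto\chi[h,v]$, for $\chi\in C^*$ and $v\in\Omega$, are homomorphisms $Q\to\FF_p$ that vanish on $K/C$. By \eqref{centralizer} they separate the points of $P$. Suitable linear combinations of them define a retraction onto the central subgroup $P$. Let $Q_0$ be its kernel.

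In type III, $Q$ acts trivially on $P/Z(P)$ by \ref{exponent}. Such automorphisms of $B(2,2)$ are inner, so $Q=P\cdot C_QP$, and $P\cap C_QP=A/C$. Choose $g\in\Omega\setminus A$ and $\chi\in C^*$ with $\chi[a,g]\ne0$. Then $h\mapsto\chi[h,g]$ is a homomorphism on $C_QP$ that is nonzero on $a$ and zero on $K/C$. Let $Q_0$ be its kernel.
\end{proof}

Let $H_0$ be the preimage of $Q_0$ in $H$, and let $\widehat H=H\times_P\Gamma$. The group $\widehat H$ is a central extension of $\Gamma\times Q_0$ by $C$. Define two subspaces of $C^*$:
\begin{align*}
T&=\{\chi:\beta\chi\text{ is the restriction of a class in }H^2_{\widehat H}\},\\
T'&=\{\chi:\chi\text{ extends to a homomorphism }\Omega\to\FF_p\}.
\end{align*}

\begin{prop}\label{transfer}
If $T+T'=C^*$, then $H$ has a nonzero centrally essential class.
\end{prop}
\begin{proof}
Choose the basis $u_1,\dots,u_c$ of $C^*$ so that $u_i\in T$ for $i\le s$ and $u_i\in T'$ for $i>s$. Choose classes $t_i$ that restrict to $\beta u_i$ on $C$, lying in $H^2_{\widehat H}$ for $i\le s$ and in $H^2_\Omega$ for $i>s$. Let $m=|Q|$, and put
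\[
\xi=\omega_\Omega\prod_{i>s}t_i^{m-1}\in H_\Omega^*,\qquad \phi=\prod_{i\le s}t_i^{m-1}\in H^*_{\widehat H}.
\]
For $v\in\Omega\setminus C$ we have $\Omega\cap C_Hv=\langle v\rangle C$, and $\xi$ vanishes on every subgroup of this form. By the double coset formula, $\tr_\Omega^H\xi$ is centrally essential. We show that it is nonzero.

Regard each $u_i$ as a complex character of $C$ and induce it to $H$. Let $X$ be the product of the unit spheres of these $c$ representations. The group $C$ acts freely on $X$, and $X/C$ is a product of $c$ lens spaces of dimension $2m-1$. Every element of order $p$ in $H_0$ lies in $H_0\cap\Omega=C$, so $H_0$ also acts freely on $X$.

Let $\widehat H$ act on $\RR^d\times X$ through $\Gamma$ and $H$. The kernel of $\widehat H\to\Gamma$ is $H_0$, so this action is free, proper and cocompact. It also preserves orientation. Writing $\widehat\Omega$ for the preimage of $\Omega$ in $\widehat H$, we obtain a covering of closed connected oriented manifolds
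\[
Y_\Omega=(\RR^d\times X)/\widehat\Omega\longrightarrow Y_H=(\RR^d\times X)/\widehat H .
\]
It is the pullback of the covering $B\Omega\to BH$.

The manifold $Y_\Omega$ fibers over $B\Gamma$ with fiber $X/C$, and this fibration maps to $BC\to B\Omega\to BP$. By \ref{fundamental}(2), the product of the pullbacks of $\xi$ and $\phi$ to $Y_\Omega$ is represented in the Serre spectral sequence by
\[
\eta\otimes u_1\cdots u_c\prod_{i=1}^c(\beta u_i)^{m-1}.
\]
This generates the only nonzero term in total degree $\dim Y_\Omega$. So $\xi\phi$ generates the top cohomology of $Y_\Omega$.

For a covering of closed connected oriented manifolds, the transfer is an isomorphism on top cohomology. Hence $\tr(\xi)\cdot\phi=\tr(\xi\phi)$ is nonzero on $Y_H$, and so $\tr_\Omega^H\xi\ne0$.
\end{proof}

\begin{remark}
The idea of obtaining undetectable classes from a free action on a product of spheres is due to Adem and Karagueuzian \cite{AK}, who apply it to $p$-central groups. Our group $H$ does not act freely on $X$. Passing to $\widehat H$ removes its noncentral elements of order $p$.
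\end{remark}

\subsection{Extending classes of degree two}
It remains to verify the hypothesis of \ref{transfer}. We will show that the obstructions are themselves centrally essential. For $\chi\in C^*$, let $\kappa_\chi\in H_Q^2$ be the image under $\chi$ of the class of the extension $C\to H\to Q$.

\begin{lemma}\label{inflation}
The following hold for any central extension $C\to H\to Q$ by a $p$-torus, whether or not $Q$ is finite.
\begin{enumerate}
\item The kernel of $H^2_Q\to H^2_H$ is $\kappa(C^*)$.
\item The kernel of $H^3_Q\to H^3_H$ is $\beta\kappa(C^*)+H^1_Q\cdot\kappa(C^*)$.
\item If $\beta\kappa_\psi\in H^1_Q\cdot\kappa(C^*)$, then $\beta\psi$ is the restriction of a class in $H_H^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the spectral sequence of the extension, $\chi$ and $\beta\chi$ transgress to $\kappa_\chi$ and $\beta\kappa_\chi$, up to sign. We have $H_C^2=\beta C^*\oplus\Lambda^2C^*$. The kernel of $d_2$ on $\Lambda^2C^*$ is $\Lambda^2(\ker\kappa)$, which consists of permanent cycles. All three statements follow.
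\end{proof}

\begin{Def}
We say that $H$ has the \emph{lifting property} if every homomorphism $\theta:H\to\FF_p$ that vanishes on $\Omega\cdot C_H\Omega$ lifts to $\ZZ/p^2$. Equivalently, $\beta\theta=0$ for every such $\theta$.
\end{Def}

Let $x_i$ run through a basis of $H^1_P$, and put $y_i=\beta x_i$. Choose elements $v_i\in\Omega$ dual to the $x_i$. By \ref{split} and the K\"unneth formula,
\begin{equation}\label{kunneth}
\kappa_\chi=\sigma_\chi+\sum_ix_i\theta_{\chi,i}+\kappa^0_\chi,
\end{equation}
where $\sigma_\chi\in H_P^2$, $\theta_{\chi,i}\in H^1_{Q_0}$ and $\kappa_\chi^0\in H^2_{Q_0}$.

The value of an extension class on the torus defined by two commuting elements is the commutator of their lifts, up to a fixed sign. So $\theta_{\chi,i}(h)=\pm\chi[h,v_i]$ for $h\in H_0$. In particular, $\theta_{\chi,i}$ vanishes on $\Omega K$ when viewed as a class on $H$.

\begin{prop}\label{typeII}
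If $H$ has type II and the lifting property, then it has a nonzero centrally essential class.
\end{prop}
\begin{proof}
Suppose that it has none. Since $\Omega$ has exponent $p$, each $\sigma_\chi$ lies in $\Lambda^2P^*$. Put
\[
\ell_{\chi,i}=\partial\kappa_\chi/\partial x_i\in H^1_Q,\qquad z_\chi=\sum_iy_i\ell_{\chi,i}\in H^3_Q .
\]
Up to the fixed sign, $\ell_{\chi,i}$ is the homomorphism $h\mapsto\chi[h,v_i]$. The class $z_\chi$ does not depend on the choice of basis. If we grade
\[
H_Q^*=\FF_p[y_1,\dots,y_d]\otimes\Lambda(x_1,\dots,x_d)\otimes H^*_{Q_0}
\]
by degree in the $y_i$, then $\kappa_\chi$ has degree zero, and $z_\chi$ is the degree one part of $\beta\kappa_\chi$.

We claim that the inflation of $z_\chi$ is centrally essential. Given $v\in\Omega\setminus C$, choose the basis so that $v_1=v$. Then $\ell_{\psi,1}$ vanishes on $C_Hv$ for every $\psi\in C^*$. By \eqref{centralizer}, commutation with $v$ embeds $P/\langle v\rangle$ in $C$. So for each $j\ge2$ there is a $\psi$ such that $\ell_{\psi,1}$ agrees with $x_j$ on $P$. The difference $x_j-\ell_{\psi,1}$ vanishes on $\Omega K$, and the lifting property gives $y_j=\beta\ell_{\psi,1}$ in $H_H^2$. Thus $\ell_{\chi,1}$ and $y_2,\dots,y_d$ all vanish on $C_Hv$, which proves the claim.

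So $z_\chi$ inflates to zero. By \ref{inflation}(2), there is a $\psi\in C^*$ with
\begin{equation}\label{relation}
z_\chi-\beta\kappa_\psi\in H^1_Q\cdot\kappa(C^*).
\end{equation}
Comparing the parts of degree one in the $y_i$ gives $z_\chi=z_\psi$. Hence $\ell_{\chi-\psi,i}=0$ for all $i$. So $\chi-\psi$ vanishes on $[\Omega,\Omega]$, and therefore lies in $T'$.

The $y_i$ vanish on $\Gamma\times Q_0$, and so does $z_\chi$. Pulling \eqref{relation} back to this group and applying \ref{inflation}(3) to $\widehat H$ gives $\psi\in T$. Thus $T+T'=C^*$, and \ref{transfer} gives a contradiction.
\end{proof}

\begin{prop}\label{typeIII}
If $H$ has type III and the lifting property, then it has a nonzero centrally essential class.
\end{prop}
\begin{proof}
Suppose that it has none. We have $[\Omega,H_0]\le C$, so the three subgroups lemma shows that $H_0$ centralizes $[\Omega,\Omega]C=A$. Hence $AH_0=\langle a\rangle\times H_0$.

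If $v\in A\setminus C$, then $C_Hv=AH_0$. If $v\in\Omega\setminus A$, the centralizer of $v$ in $P$ is $\langle v,a\rangle$, so
\[
C_Hv=\langle v\rangle\times(C_Hv\cap AH_0).
\]
In both cases, the projection $C_Hv\to Q_0$ lifts to a homomorphism $C_Hv\to H_0$. The class $\kappa_\chi^0$ vanishes on $H_0$, so its inflation to $H$ is centrally essential, and therefore zero.

By \ref{inflation}(1), $\kappa^0_\chi=\kappa_{\chi'}$ in $H^2_Q$ for some $\chi'\in C^*$. This class vanishes on $P$, so $\chi'\in T'$. For $\psi=\chi-\chi'$ we have $\kappa_\psi^0=0$, and \eqref{kunneth} gives
\[
\beta\kappa_\psi=\beta\sigma_\psi+\sum_iy_i\theta_{\psi,i}-\sum_ix_i\beta\theta_{\psi,i}.
\]
The integral cohomology of $\Gamma$ is torsion free, so $\beta\sigma_\psi$ and the $y_i$ vanish on $\Gamma\times Q_0$. By the lifting property and \ref{inflation}(1), each $\beta\theta_{\psi,i}$ lies in $\kappa(C^*)$. Applying \ref{inflation}(3) to $\widehat H$ gives $\psi\in T$. Again $T+T'=C^*$, and \ref{transfer} gives a contradiction.
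\end{proof}

\begin{thm}\label{corankone}
Let $H$ have corank one. If $|\Omega:C|\le p^2$, or if $H$ has the lifting property, then $\depth H_H^*=c(H)$. In particular, $H_H^*$ is not Cohen--Macaulay.
\end{thm}
\begin{proof}
By \ref{types}, one of \ref{small}, \ref{typeII} and \ref{typeIII} applies. Now use \ref{criterion}.
\end{proof}

\section{Applications to the cohomology of $p$-groups}\label{applications}

\subsection{The Cohen--Macaulay property}
We first record what we have shown for an arbitrary $p$-group.

\begin{thm}\label{exceptional}
Suppose that $H_G^*$ is Cohen--Macaulay and $G$ is not $p$-central. Then the centralizer of some $p$-torus in $G$ has corank one, is of type II or III, has Cohen--Macaulay cohomology, and does not have the lifting property.
\end{thm}
\begin{proof}
Combine \ref{reduce}, \ref{types} and \ref{corankone}.
\end{proof}

We need one more result, due to Adem and Karagueuzian \cite{AK}: a nontrivial $p$-central $p$-group has a nonzero cohomology class that vanishes on all proper subgroups. So a $p$-central group whose cohomology is detected on abelian subgroups is abelian.

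\begin{thm}\label{main}
Let $G$ be a finite $p$-group, $p\ge5$, satisfying at least one of the following:
\begin{enumerate}
\item $G^p\cap[G,G]=1$.
\item $H_G^*$ is detected on abelian subgroups.
\item $G$ contains neither $B(3,2)$ nor $B(2,3)$.
\end{enumerate}
Then $H_G^*$ is Cohen--Macaulay if and only if $G$ is $p$-central.
\end{thm}
\begin{proof}
One direction is given by the theorems of Quillen and Duflot. For the other, suppose that $H_G^*$ is Cohen--Macaulay and $G$ is not $p$-central. Let $H$ be the centralizer provided by \ref{exceptional}. It contains $B(3,2)$ or $B(2,3)$, which rules out (3).

In cases (1) and (2) we reach a contradiction by proving that $H$ has the lifting property. Let $\theta:H\to\FF_p$ vanish on $\Omega H$. Recall that a homomorphism from a finite abelian group to $\ZZ/p$ lifts to $\ZZ/p^2$ exactly when it vanishes on the elements of order $p$.

In case (1), if $h^p\in[H,H]$ then $h^p=1$, and so $\theta(h)=0$. Applying the criterion to $H/[H,H]$ shows that $\theta$ lifts.

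In case (2) we use Lannes' functor $T_E$ \cite{La}. It is exact, and $T_EH_G^*$ is naturally the product of the rings $H^*_{C_G\rho(E)}$ over the conjugacy classes of homomorphisms $\rho:E\to G$. Apply it to the embedding of $H_G^*$ in the product of the cohomology rings of the abelian subgroups. This shows that the centralizer of any $p$-torus in $G$ again has its cohomology detected on abelian subgroups.

In particular this holds for $C_Hv$, where $v\in H$ is noncentral of order $p$. This group is $p$-central by \eqref{centralizer}, so it is abelian. Hence $\beta\theta$ vanishes on $C_Hv$. Thus $\beta\theta$ is centrally essential, and it is zero by \ref{criterion} because $\depth H_H^*=c(H)+1$.
\end{proof}

\begin{cor}\label{abelian}
If $G$ has exponent $p$, or if $H_G^*$ is detected on abelian subgroups, then $H_G^*$ is Cohen--Macaulay if and only if $G$ is abelian.
\end{cor}
\begin{proof}
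In both cases $G$ is $p$-central exactly when it is abelian.
\end{proof}

\begin{remark}
The lifting property is used only to show that $T+T'=C^*$. Without it, the terms $x_i\beta\theta_{\chi,i}$ can obstruct the extension of $\beta\chi$ to $\widehat H$. We know of no group with all the properties listed in \ref{exceptional}. Showing that none exists would remove the hypotheses from \ref{main}.
\end{remark}

\subsection{Associated primes}
Okuyama \cite{O} showed that a $p$-torus $E<G$ represents an associated prime of $H_G^*$ if and only if $\depth H^*_{C_GE}=\rank E$. Cameron \cite{Cam} gives another proof, using the Duflot filtration. In codimension one we can replace this condition by a group theoretic one.

\begin{cor}\label{primes}
Suppose that $G^p\cap[G,G]=1$, or that $G$ contains neither $B(3,2)$ nor $B(2,3)$. Let $E<G$ be a $p$-torus with $r(C_GE)\le\rank E+1$. Then $E$ represents an associated prime of $H_G^*$ if and only if $E=\Omega Z(C_GE)$.
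\end{cor}
\begin{proof}
Put $H=C_GE$. If $E\neq\Omega Z(H)$, then Duflot's bound gives $\depth H_H^*>\rank E$.

If $E=\Omega Z(H)$, then $H$ has corank zero or one. In corank zero the depth is $\rank E$. In corank one, $H$ either has the lifting property, as in the proof of \ref{main}, or has type I. So the depth is $\rank E$ by \ref{corankone}.
\end{proof}

For these groups, this determines all $p$-tori that represent associated primes of dimension $r(G)-1$.

\end{document}
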